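\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[A short proof of the shape theorem]{A short proof of the shape theorem for solvable Lie groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Breuillard's theorem that a periodic pseudodistance on a simply connected solvable Lie group of polynomial growth is asymptotic to a subFinsler metric on the graded nilshadow. The solvable group is treated directly, with no reduction to the nilpotent case and no averaging of the metric. The main step is a greedy rule which produces, for any Lipschitz curve in the abelianized nilshadow, a word of almost the same length whose projection stays within bounded distance of the curve.
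\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Groups with polynomial growth}

A compactly generated locally compact group has \emph{polynomial growth} when the Haar measure of the $n$-th power of a compact generating set is bounded by a polynomial in $n$. Pansu \cite{Pan} proved that large balls in a finitely generated nilpotent group converge, after rescaling, to the unit ball of a subFinsler metric on a stratified Lie group. Breuillard \cite{Bre} extended this to all locally compact groups of polynomial growth. He showed that, up to a compact kernel and co-compact inclusions, such a group is a simply connected solvable Lie group, and his main theorem describes the large scale behavior of metrics on that Lie group. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Asymptotic shapes}

Let $S$ be a connected and simply connected solvable Lie group of polynomial growth. Besides its own product $xy$, the manifold $S$ carries two nilpotent group laws, which we recall in Section \ref{sec:nil}. The first is the \emph{nilshadow} $x*y$. It satisfies $xy=x*T(x)y$, where $T:S\to\Aut(S)$ is a homomorphism with relatively compact abelian image. The second is the \emph{graded nilshadow} $x\star y$, a stratified group with dilations $\delta_t$, first stratum $m_1$ and projection $\pi:S\to m_1$.

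The metrics we consider are the \emph{periodic pseudodistances} of Definition \ref{def:periodic}. Examples are word metrics and lifts of Riemannian metrics from compact quotients.

\begin{theorem}[Main theorem; Breuillard {\cite[Theorem 1.4]{Bre}}]\label{thm:main}
Let $S$ be a simply connected solvable Lie group of polynomial growth, $H$ a closed co-compact subgroup, and $\rho$ an $H$-periodic pseudodistance on $S$. There is a subFinsler metric $d_\infty$ on $S$, left invariant for the graded nilshadow structure, such that
\[
\lim_{x\to\infty}\frac{\rho(e,x)}{d_\infty(e,x)}=1 .
\]
The group $T(H)$ acts by isometries of $d_\infty$. The norm on $m_1$ which defines $d_\infty$ has as unit ball the convex hull of the limit points of $\pi(h)/\rho(e,h)$, as $h\to\infty$ in $H$.
\end{theorem}

Since $d_\infty$ is homogeneous under the dilations, the theorem determines the shape of the balls $B_\rho(t)=\{x:\rho(e,x)\le t\}$.

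\begin{corollary}[Asymptotic shape, \cite{Bre}]
Let $\mathcal C$ be the closed unit ball of $d_\infty$ centered at $e$. For every $\eps\in(0,1)$ and all large $t$,
\[
\delta_{1-\eps}\,\mathcal C\subset\delta_{1/t}B_\rho(t)\subset\delta_{1+\eps}\,\mathcal C .
\]
\end{corollary}

We refer to \cite{Bre} for the applications to volume growth, asymptotic cones and ergodic theory.

\subsection{Earlier proofs}

To our knowledge, the only earlier proof of Theorem \ref{thm:main} in this generality is the one in \cite{Bre}. It has three stages. First, Guivarc'h's estimates \cite{Gui} show that $\rho$ is comparable to a homogeneous quasi-norm. Second, $\rho$ is shown to be asymptotically invariant under $\overline{T(H)}$, and a double average replaces it by a pseudodistance which is periodic for the nilshadow. Third, the nilpotent case is settled by Pansu's method. This uses a Gr\"onwall estimate, a uniform approximation of geodesics by piecewise linear paths, and a polyhedral approximation of the limit norm.

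The nilpotent case has been revisited several times. Cantrell and Furman \cite{CF} treat ergodic families of metrics on finitely generated virtually nilpotent groups, and Breuillard and Le Donne \cite{BLD} obtain a rate of convergence for word metrics. For left-invariant subFinsler metrics on nilpotent Lie groups, see Le Donne's book \cite{LD} and the sharper rates of Le Donne, Nicolussi Golo and Tettamanti \cite{LNT}.

In \cite{Bre} and \cite{CF}, efficient paths are built from large powers of group elements. This relies on the identity $\pi(h^n)=n\pi(h)$, which fails in a solvable group. For instance, let $S=\R\ltimes\R^2$ with $\R$ acting by rotations. If $h=(a,v)$ and $a$ acts nontrivially, then the $\R^2$-component of $h^n$ remains bounded, whatever $v$ is.

\subsection{Outline of the proof}

We replace powers by words whose letters are chosen one at a time. The argument has three steps.

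\smallskip
(a) \emph{Comparison.} Take two sequences with bounded increments, one in $S$ and one in the graded nilshadow. If their projections to $m_1$ stay a bounded distance apart, then the sequences diverge sublinearly (Proposition \ref{prop:compare}). Applied to an almost minimizing chain for $\rho$, this gives the lower bound on $\rho$.

\smallskip
(b) \emph{Steering.} To follow a curve in $m_1$ by a word in $H$, we always append a letter which advances quickly in the direction of the current error. The error then stays bounded (Proposition \ref{prop:steer}). The rule automatically takes account of both the rotations $T(h)$ and the convex hull in the definition of the norm.

\smallskip
(c) \emph{Iteration.} By (a) and (b), a distant point can be reached at almost the right cost, up to a remainder which is a small fraction of the distance. We treat the remainder in the same way and sum a geometric series. This gives the upper bound on $\rho$, with no need for an a priori comparison with a quasi-norm.

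\smallskip
Thus the first two stages of \cite{Bre} disappear, as do the three approximation arguments of the third. Apart from textbook Lie theory we quote two results: the fact that $S$ is of type $(R)$, and Chow's theorem. Both are already needed to define the objects in the statement. In particular, Pansu's theorem is not assumed.

The formula for the limit norm is taken from \cite{Bre}. Step (a) and its use in the lower bound are a variant of the horizontal approximation argument of \cite[Section 6]{Bre}, which follows \cite{Pan}. The rule in (b) is borrowed from game theory: it is the one behind Blackwell's approachability theorem \cite{Bla} and the extremal aiming of Krasovskii and Subbotin \cite{KS}. Lifts of lattice paths which stay near a line in the abelianization are used, for a different purpose, by Auffinger and Gorski \cite{AuG}. Step (c) is the iteration from the proof of Banach's open mapping theorem. Our contribution is the use of (b) and (c) to prove Theorem \ref{thm:main}.

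\subsection{Organization of the paper}

Section \ref{sec:nil} recalls the nilshadow and its graded group. Section \ref{sec:periodic} defines periodic metrics and constructs the limit norm. Steps (a) and (b) are carried out in Section \ref{sec:paths}, and the theorem is proved in Section \ref{sec:proof}. Throughout, $S$ is nontrivial, and a subset of $S$ is called \emph{bounded} if it is relatively compact.

\section{The nilshadow and its graded group}\label{sec:nil}

The material of this section is classical. We include it to fix notation.

\subsection{The nilshadow}

The construction is due to Auslander and Green \cite{AG}; see also \cite[Chapter III]{DER}. Let $\s$ be the Lie algebra of $S$ and $\uu\supset[\s,\s]$ its nilradical. By the theorem of Guivarc'h \cite{Gui} and Jenkins \cite{Jen}, polynomial growth implies that $S$ is of type $(R)$: every $\ad X$, $X\in\s$, has purely imaginary eigenvalues.

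Fix a Cartan subalgebra $\cc$, so that $\s=\cc+\uu$, and decompose $\s_{\mathbb C}=\bigoplus\s_\lambda$ into generalized eigenspaces for $\cc$. Each root $\lambda$ is a linear form $\cc\to i\R$ vanishing on $\cc\cap\uu$, and we extend it to $\s$ by zero on $\uu$. Let $\sigma(X)$ act on $\s_\lambda$ as the scalar $\lambda(X)$. The $\sigma(X)$ are commuting derivations of $\s$. They take values in $\uu$, because $\s_\lambda\subset\uu_{\mathbb C}$ for $\lambda\ne0$, and $\sigma$ vanishes on $\uu$. Hence $\sigma$ integrates to a homomorphism $T:S\to\Aut(S)$, whose image lies in a compact torus and which satisfies $T(T(x)y)=T(y)$.

It follows that $\{(x,T(x)^{-1}):x\in S\}$ is a closed subgroup of $S\rtimes\Aut(S)$ normalized by $T(S)$. Projecting it to $S$, we obtain a Lie group law $*$ on $S$, the \emph{nilshadow}. It is preserved by $T(S)$, and
\begin{equation}\label{eq:product}
xy=x*T(x)y .
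\end{equation}
Its Lie algebra $\n$ is the space $\s$ with the bracket $[X,Y]_N=[X,Y]-\sigma(X)Y+\sigma(Y)X$.

To see that $\n$ is nilpotent, write $X=X'+X''$ with $X'\in\cc$ and $X''\in\uu$. The map $[X,\cdot]_N$ sends $\s$ into $\uu$, and on $\uu$ it equals $(\ad X'-\sigma(X'))+\ad X''$. This is a sum of two nilpotent elements of the solvable algebra $\ad(\s)+\sigma(\s)$, so it is nilpotent by Lie's theorem. Engel's theorem now applies.

From now on we identify $S$ with $\n$ through the exponential map of $(S,*)$. Then $e=0$, the inverse of $x$ for $*$ is $-x$, and $T(S)$ acts linearly. We keep the notation $x^{-1}$ for the inverse in the original group. We also fix a $T(S)$-invariant scalar product $\langle\cdot,\cdot\rangle$ on $\n$, with Euclidean norm $|\cdot|$.

\subsection{Dilations and the Campbell--Hausdorff formula}

Let $C^1=\n$ and $C^{p+1}=[\n,C^p]_N$. Choose $T(S)$-invariant subspaces $m_p$ with $C^p=m_p\oplus C^{p+1}$, for example orthogonal complements. Let $\pi_p$ be the projections of $\n=\bigoplus m_p$, put $\pi=\pi_1$, and let $\delta_t$ act on $m_p$ as multiplication by $t^p$. Setting $[x,y]_\infty=\pi_{p+q}[x,y]_N$ for $x\in m_p$ and $y\in m_q$ defines a stratified Lie algebra, generated by $m_1$. Its Campbell--Hausdorff product $\star$ is the \emph{graded nilshadow}. The inverse of $x$ for $\star$ is again $-x$.

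The maps $\delta_t$ and $T(x)$ commute, and they are automorphisms for $\star$. The map $\pi$ is a homomorphism for both $*$ and $\star$. By \eqref{eq:product},
\begin{equation}\label{eq:cocycle}
x^{-1}y=T(x)^{-1}\big((-x)*y\big),\qquad \pi(xy)=\pi(x)+T(x)\pi(y).
\end{equation}

Give degree $p$ to the linear coordinates on $m_p$. Since $[C^p,C^q]_N\subset C^{p+q}$, the Campbell--Hausdorff formula shows that $\pi_p(x*y)$ is a polynomial in $(x,y)$ of degree at most $p$, whose homogeneous part of degree $p$ is $\pi_p(x\star y)$. We need two consequences. First, for $t\ge1$ and $x,y$ in a bounded set,
\begin{equation}\label{eq:rescale}
\delta_{1/t}(\delta_tx*\delta_ty)=x\star y+O(1/t).
\end{equation}
Second, let $p\ge2$ and let $\circ$ denote either $*$ or $\star$. Every monomial of $\pi_p(x\circ u)-\pi_p(x)$ contains a coordinate of $u$, so it has degree at most $p-1$ in $x$. Those of degree exactly $p-1$ in $x$ are linear in $\pi(u)$ and have total degree $p$, so they are the same for the two laws. Hence
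\begin{equation}\label{eq:step}
\pi_p(x\circ u)=\pi_p(x)+A_p(x)\pi(u)+R_p^\circ(x,u).
\end{equation}
Here $A_p(x):m_1\to m_p$ is a linear map which is polynomial of degree $p-1$ in $x$ and \emph{does not depend on} $\circ$, while $R_p^\circ$ is a polynomial of degree at most $p-2$ in $x$.

\subsection{SubFinsler metrics}\label{sec:cc}

Let $\|\cdot\|$ be a norm on $m_1$. A piecewise smooth path in $(S,\star)$ is \emph{horizontal} if its velocity, translated to $e$ on the left, lies in $m_1$. Its length is the integral of the norm of this vector. The \emph{subFinsler metric} $d_\infty(x,y)$ is the infimum of the lengths of horizontal paths from $x$ to $y$. Since $m_1$ generates the Lie algebra, Chow's theorem \cite[Chapter 2]{Mon} says that $d_\infty$ is a finite distance inducing the manifold topology.

We write $D(x)=d_\infty(e,x)$. This function is continuous and satisfies $D(\delta_tx)=tD(x)$. Small closed balls are compact, so by dilation all closed balls are. A horizontal path has the same length as its projection to $m_1$, and $s\mapsto sv$ is horizontal for $v\in m_1$. Therefore
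\begin{equation}\label{eq:cc}
\|\pi(y)-\pi(x)\|\le d_\infty(x,y),\qquad D(v_1\star\dots\star v_n)\le\sum\|v_j\|\quad(v_j\in m_1).
\end{equation}
Finally, an element of $T(S)$ which preserves $\|\cdot\|$ preserves horizontal paths and their lengths, so it is an isometry of $d_\infty$.

\section{Periodic metrics}\label{sec:periodic}

\subsection{Definition and basic properties}

A \emph{pseudodistance} on $S$ is a symmetric function $\rho:S\times S\to[0,\infty)$ satisfying the triangle inequality. We assume no continuity or measurability.

\begin{definition}[\cite{Bre}]\label{def:periodic}
Let $H$ be a closed co-compact subgroup of $S$. A pseudodistance $\rho$ is $H$-\emph{periodic} if the following conditions hold.
\begin{itemize}
\item[(i)] $\rho(hx,hy)=\rho(x,y)$ for all $h\in H$ and $x,y\in S$.
\item[(ii)] $\rho$ is bounded on compact sets, and the balls $B_\rho(t)$ are bounded.
\item[(iii)] $\rho$ is asymptotically geodesic: for each $\eps>0$ there is $s>0$ such that any $x,y$ are joined by a chain $x=x_0,\dots,x_n=y$ with $\rho(x_j,x_{j+1})\le s$ and $\sum\rho(x_j,x_{j+1})\le(1+\eps)\rho(x,y)$.
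\end{itemize}
\end{definition}

Fix such a $\rho$, and write $f(x)=\rho(e,x)$. Fix also a compact set $F$ with $S=HF$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item On any set of pairs $(x,y)$, the number $\rho(x,y)$ is bounded if and only if $x^{-1}y$ is bounded.
\item For $h\in H$ and $x\in S$, each of $f(h)$, $f(x)$, $f(hx)$ is at most the sum of the other two. Also $f(h^{-1})=f(h)$.
\item Given $\eps\in(0,1]$ and $L>0$, there is a compact set $Q$ such that every $x\in S$ is the end of a chain $e=x_0,\dots,x_n=x$ with
\[
x_j^{-1}x_{j+1}\in Q,\qquad \sum\rho(x_j,x_{j+1})\le(1+\eps)f(x),\qquad n\le\frac{2f(x)}{L}+1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both quantities are invariant under left translation by $H$, so we may assume $x\in F$. Then $|\rho(x,y)-f(y)|\le\sup_Ff$, and by (ii) both conditions say that $y$ is bounded.

(2) These three numbers are the sides of the triangle $e,h,hx$. Moreover $\rho(e,h^{-1})=\rho(h,e)$.

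(3) Cut the chain given by (iii) into consecutive blocks, closing a block as soon as the sum of its steps reaches $L$. Each block has sum at most $L+s$, and all but the last have sum at least $L$. Keep only the endpoints of the blocks, and apply the triangle inequality and (1).
\end{proof}

\subsection{The limit norm}

Let $E\subset m_1$ be the set of limit points of $\pi(x)/f(x)$ as $x\to\infty$ in $S$.

\begin{proposition}[Limit norm]\label{prop:norm}
The set $E$ is compact, and each of its points is a limit of $\pi(h)/f(h)$ along a sequence tending to infinity in $H$. Its convex hull is the unit ball of a $T(H)$-invariant norm $\|\cdot\|$ on $m_1$. For every $\eps>0$ there is $C$ such that
\begin{equation}\label{eq:lip}
\|\pi(y)-\pi(x)\|\le(1+\eps)\rho(x,y)+C\qquad(x,y\in S).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:basic}(3) with $\eps=L=1$. The vectors $\pi(x_{j+1})-\pi(x_j)=T(x_j)\pi(x_j^{-1}x_{j+1})$ are bounded, so $|\pi(x)|=O(f(x)+1)$. Thus $\pi/f$ is bounded near infinity, and $E$ is compact. If $x=ha$ with $h\in H$ and $a\in F$, then $\pi(x)-\pi(h)$ and $f(x)-f(h)$ are bounded, by \eqref{eq:cocycle} and Lemma \ref{lem:basic}(2). So sequences in $H$ give all of $E$.

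For fixed $h\in H$ we have $\pi(hx)=T(h)\pi(x)+O(1)$ and $f(hx)=f(x)+O(1)$. Hence $E$ is invariant under $T(H)$, and therefore under the compact group $K=\overline{T(H)}$. Next, $\pi(h^{-1})=-T(h)^{-1}\pi(h)$ and $f(h^{-1})=f(h)$. So for each $v\in E$ there is $k\in K$ with $-k^{-1}v\in E$, and it follows that $E=-E$.

Let $v\in m_1\setminus\{0\}$. By \eqref{eq:cocycle}, the elements $(jv)^{-1}((j+1)v)=T(jv)^{-1}v$ are bounded, so $f(jv)=O(j)$ by Lemma \ref{lem:basic}(1). Letting $j\to\infty$ in $\pi(jv)/f(jv)$, we see that $E$ contains a positive multiple of $v$. The convex hull of $E$ is therefore the unit ball of a $K$-invariant norm.

Since $\pi/f$ is bounded near infinity and its limit points lie in this ball, $\limsup_{y\to\infty}\|\pi(y)\|/f(y)\le1$. This gives \eqref{eq:lip} for $x=e$. In general, write $x=ha$ and $y=hy'$ with $h\in H$ and $a\in F$. Then $\|\pi(y)-\pi(x)\|=\|\pi(y')-\pi(a)\|$ and $f(y')\le\rho(x,y)+f(a)$, so the case $x=e$ implies the general one.
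\end{proof}

From now on, $d_\infty$ and $D$ are associated with this norm. By Paragraph \ref{sec:cc}, $T(H)$ acts by isometries of $d_\infty$. To prove Theorem \ref{thm:main}, it remains to show that $f(x)/D(x)\to1$.

\section{Paths and their projections}\label{sec:paths}

\subsection{Comparison of paths}

We first show that the projection of a path determines its endpoint up to a sublinear error, whichever of the group laws is used.

\begin{proposition}[Comparison]\label{prop:compare}
Given a compact set $Q\subset S$ and $\eps>0$, the following holds for all large $t$. Let $n\le t$, and let $x_0,\dots,x_n$ and $z_0,\dots,z_n$ be sequences starting at $e$ such that all the elements
\[
x_j^{-1}x_{j+1},\qquad(-z_j)\star z_{j+1},\qquad\pi(x_j)-\pi(z_j)
\]
lie in $Q$. Then $|D(x_n)-D(z_n)|\le\eps t$ and $D(x_n^{-1}z_n)\le\eps t$.
\end{proposition}

\begin{proof}
The implied constants below are independent of $t\ge1$ and of the sequences. Put $b_j=\pi(x_j)-\pi(z_j)$ and $y_j=z_j\star b_j$, so that $y_0=e$ and $\pi(y_j)=\pi(x_j)$. We have $x_{j+1}=x_j*u_j$ and $y_{j+1}=y_j\star u_j'$, where
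\[
u_j=T(x_j)(x_j^{-1}x_{j+1}),\qquad u_j'=(-b_j)\star(-z_j)\star z_{j+1}\star b_{j+1}.
\]
These increments are bounded, and $\pi(u_j)=\pi(u_j')$. We prove by induction on $p$ that
\begin{equation}\label{eq:layers}
\pi_p(x_j)=O(t^p),\qquad\pi_p(x_j-y_j)=O(t^{p-1})\qquad(0\le j\le n).
\end{equation}
This is clear for $p=1$. Let $p\ge2$. By the induction hypothesis, a monomial of degree $q\le p-1$ is $O(t^q)$ at both $x_j$ and $y_j$. Changing one factor at a time, we see that its two values differ by $O(t^{q-1})$. So \eqref{eq:step} gives $\pi_p(x_{j+1})-\pi_p(x_j)=O(t^{p-1})$, and
\begin{align*}
\pi_p(x_{j+1}-y_{j+1})-\pi_p(x_j-y_j)&=\big(A_p(x_j)-A_p(y_j)\big)\pi(u_j)+O(t^{p-2})\\
&=O(t^{p-2}).
\end{align*}
Summing at most $t$ such terms proves \eqref{eq:layers}.

Let $a=\delta_{1/t}x_n$ and $a'=\delta_{1/t}z_n=(\delta_{1/t}y_n)\star(-b_n/t)$. By \eqref{eq:layers}, $a$ is bounded and $a'=a+O(1/t)$. By \eqref{eq:cocycle} and \eqref{eq:rescale},
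\[
\delta_{1/t}(x_n^{-1}z_n)=T(x_n)^{-1}\big((-a)\star a'+O(1/t)\big)=O(1/t).
\]
Both conclusions follow, because $D$ is homogeneous and uniformly continuous on bounded sets.
\end{proof}

\subsection{Steering in the abelianized nilshadow}

The next statement is the main step of the proof.

\begin{proposition}[Steering]\label{prop:steer}
Let $0<\theta<1$. There are a constant $C$ and a finite set $\Omega\subset H$, on which $\theta f\ge1$, with the following property. For every $1$-Lipschitz curve $c:[0,\infty)\to(m_1,\|\cdot\|)$ with $c(0)=0$, there are $\omega_0,\omega_1,\ldots\in\Omega$ such that
\[
h_j=\omega_0\cdots\omega_{j-1}\qquad\text{and}\qquad\tau_j=\theta\sum_{i<j}f(\omega_i)
\]
satisfy $|c(\tau_j)-\pi(h_j)|\le C$ for all $j\ge0$.
\end{proposition}

\begin{proof}
Consider the dual norm $\|w\|^*=\max_{\|v\|\le1}\langle w,v\rangle=\max_{v\in E}\langle w,v\rangle$ on $m_1$. It is $T(H)$-invariant. Let $|w|=1$. By Proposition \ref{prop:norm}, the ratio $\langle w,\pi(\omega)\rangle/f(\omega)$ tends to $\|w\|^*>0$ along some sequence $\omega\to\infty$ in $H$. As $\theta<1$, there is $\omega\in H$ with $\theta f(\omega)\ge1$ for which the inequality
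\begin{equation}\label{eq:aim}
\langle w,\pi(\omega)\rangle\ge\theta f(\omega)\|w\|^*+|w|
\end{equation}
holds strictly. It then holds in a neighborhood of $w$. By compactness of the unit sphere and homogeneity in $w$, there is a finite set $\Omega$ of such elements so that every $w\in m_1$ satisfies \eqref{eq:aim} for some $\omega\in\Omega$.

Start from $h_0=e$ and $\tau_0=0$. Given $h_j$ and $\tau_j$, let $w_j=c(\tau_j)-\pi(h_j)$ be the current error, and choose $\omega_j\in\Omega$ satisfying \eqref{eq:aim} for $w=T(h_j)^{-1}w_j$. Since $\pi(h_{j+1})-\pi(h_j)=T(h_j)\pi(\omega_j)$, we obtain
\begin{align*}
\langle w_j,\pi(h_{j+1})-\pi(h_j)\rangle&\ge(\tau_{j+1}-\tau_j)\|w_j\|^*+|w_j|\\
&\ge\langle w_j,c(\tau_{j+1})-c(\tau_j)\rangle+|w_j| .
\end{align*}
In other words, $\langle w_j,w_{j+1}-w_j\rangle\le-|w_j|$. As $\Omega$ is finite, we also have $|w_{j+1}-w_j|\le\Delta$ for a constant $\Delta$ independent of $c$ and $j$. Hence
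\[
|w_{j+1}|^2\le|w_j|^2-2|w_j|+\Delta^2 .
\]
So the error cannot increase when $|w_j|\ge\Delta^2/2$, and otherwise it increases by at most $\Delta$. Since $w_0=0$, we may take $C=\Delta^2/2+\Delta$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix $\eps\in(0,1)$. Recall that $f(x)$ and $D(x)$ both tend to infinity with $x$.

\subsection{The lower bound}

Let $C\ge2$ satisfy \eqref{eq:lip}. Given $x$, take the chain $e=x_0,\dots,x_n=x$ of Lemma \ref{lem:basic}(3) with $L=2C/\eps$. Then $n\le\eps f(x)/C+1$, which is at most $f(x)$ when $x$ is large. Put
\[
v_j=\pi(x_{j+1})-\pi(x_j),\qquad z_j=v_0\star\dots\star v_{j-1}.
\]
By \eqref{eq:cc} and \eqref{eq:lip},
\[
D(z_n)\le\sum\|v_j\|\le(1+\eps)^2f(x)+Cn\le(1+4\eps)f(x)+C .
\]
The elements $x_j^{-1}x_{j+1}$ and $v_j$ lie in a compact set independent of $x$, and $\pi(z_j)=\pi(x_j)$. Proposition \ref{prop:compare}, with $t=f(x)$, therefore gives for large $x$
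\[
D(x)\le D(z_n)+\eps f(x)\le(1+5\eps)f(x)+C .
\]
As $\eps$ is arbitrary, $\liminf_{x\to\infty}f(x)/D(x)\ge1$.

\subsection{The upper bound}

We first reach $x$ approximately.

\begin{lemma}\label{lem:approx}
There is $r_0>0$ such that, whenever $D(x)>r_0$, some $h\in H$ satisfies
\[
f(h)\le(1+\eps)D(x)\qquad\text{and}\qquad D(h^{-1}x)\le\eps D(x).
\]
\end{lemma}

\begin{proof}
Take a horizontal path from $e$ to $x$ of length at most $D(x)+1$. Parametrize it by arc length and let it rest at $x$ afterwards. This gives a $1$-Lipschitz map $\gamma:[0,\infty)\to(S,d_\infty)$ with $\gamma(\tau)=x$ for $\tau\ge D(x)+1$. By \eqref{eq:cc}, the curve $c=\pi\circ\gamma$ is $1$-Lipschitz. Apply Proposition \ref{prop:steer} to it with $\theta=(1+\eps/2)^{-1}$, and let $M=\max_\Omega f$, so that $1\le\tau_{j+1}-\tau_j\le M$.

Let $n$ be the first index with $\tau_n\ge D(x)+1$, and put $h=h_n$. When $D(x)$ is large, we have $n\le D(x)+2\le2D(x)$, and by Lemma \ref{lem:basic}(2),
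\[
f(h)\le\sum_{j<n}f(\omega_j)=\frac{\tau_n}{\theta}\le\Big(1+\frac\eps2\Big)\big(D(x)+1+M\big)\le(1+\eps)D(x).
\]

Now let $z_j=\gamma(\tau_j)$, so that $z_n=x$. We have $h_j^{-1}h_{j+1}\in\Omega$, $d_\infty(z_j,z_{j+1})\le M$ and $|\pi(h_j)-\pi(z_j)|\le C$, where $C$ is the constant of Proposition \ref{prop:steer}. None of $\Omega$, $M$, $C$ depends on $x$. So Proposition \ref{prop:compare} applies to $(h_j)$ and $(z_j)$, with $t=2D(x)$ and with $\eps/2$ in place of $\eps$. It gives $D(h^{-1}x)\le\eps D(x)$ when $D(x)$ is large.
\end{proof}

Let $C_0$ be the supremum of $f$ on the compact set $\{D\le r_0\}$. We claim that
\begin{equation}\label{eq:upper}
f(x)\le\frac{1+\eps}{1-\eps}\,D(x)+C_0\qquad\text{for all }x\in S .
\end{equation}
We argue by induction on the least integer $k\ge0$ with $\eps^kD(x)\le r_0$. The case $k=0$ is clear. If $k>0$, take $h$ as in Lemma \ref{lem:approx}. The induction hypothesis applies to $h^{-1}x$, so by Lemma \ref{lem:basic}(2),
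\[
f(x)\le f(h)+f(h^{-1}x)\le(1+\eps)D(x)+\frac{1+\eps}{1-\eps}\,\eps D(x)+C_0 ,
\]
which is \eqref{eq:upper}. As $\eps$ is arbitrary, $\limsup_{x\to\infty}f(x)/D(x)\le1$. Together with the lower bound and Proposition \ref{prop:norm}, this proves Theorem \ref{thm:main}.\qed

\end{document}
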